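\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}
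\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Fermi Varieties with Arbitrary Periods]{Fermi Varieties of Periodic Graph Operators with Arbitrary Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of irreducible factors of a Laurent polynomial in terms of finitely many of its asymptotics. The bound sharpens a theorem of Fillman, Liu, and Matos, and it removes the assumption of coprime periods from their applications. For every period lattice and every periodic potential, we deduce that the Fermi variety is irreducible at all but finitely many energies on the Lieb, hexagonal, diamond, and kagome lattices, on $\Z^d$ and its decorations, and for a large class of finite-range operators. On $\Z^d$, reducibility can only occur at certain averages of the potential. It does occur there: we give a real periodic potential on $\Z^3$ with a reducible Fermi variety, for which changing the potential at a single site creates an embedded eigenvalue.
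\end{abstract}

\maketitle

\section{Introduction}

The Fermi variety of a periodic operator at energy $\lambda$ consists of the complex Floquet multipliers of solutions of the eigenvalue equation. Its irreducibility prevents a local perturbation from creating embedded eigenvalues with eigenfunctions of unbounded support \cite{KV}, while its reducibility can be used to construct such eigenvalues \cite{Shipman}. See \cite{Kuchment} for background and for the conjectures on this subject.

For discrete Schr\"odinger operators on $\Z^2$ and $\Z^3$, the first irreducibility theorems were obtained by compactification \cite{GKT,Battig}. Liu \cite{Liu22} treated $\Z^d$ with coprime periods. He showed that the Fermi variety is irreducible at every energy if $d\ge3$, and at every energy other than the mean of the potential if $d=2$. Brysiewicz, Faust, and Liu \cite{BFL} recently showed that the exception in $d=2$ occurs for a nonconstant real potential. Planar graphs are studied in \cite{LS}, and Bloch varieties of finite-range operators in \cite{FLM1}. Faust and Lopez Garcia \cite{FLG} recast the method in terms of Newton polytopes and applied it to further graphs. The recent papers \cite{FL,Li} settle irreducibility of the Bloch variety for generic potentials on periodic graphs, and \cite{Liu26} proves it for continuous operators. These three papers do not treat Fermi varieties.

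Our starting point is the theorem of Fillman, Liu, and Matos \cite{FLM}. Under suitable hypotheses, it says that a Laurent polynomial has at most $p_1+p_2-1$ irreducible factors, where $p_1$ and $p_2$ count the factors of two of its asymptotics. They deduce irreducibility at all but finitely many energies for the planar Lieb lattice and for decorations of $\Z^d$, provided that the periods $q_1,\dots,q_d$ are coprime.

Coprimality is essential to that argument. On $\Z^d$, the asymptotic attached to any facet of the Newton polytope is a $g$th power, where $g=\gcd(q_1,\dots,q_d)$. For $d\geq3$ the bound of \cite{FLM} is then $2g-1$, and criteria which require an irreducible facial polynomial, as in \cite{FLG}, do not apply at fixed energy. The basic case $q_1=\dots=q_d>1$ is thus left out.

We prove an abstract bound, Theorem~\ref{thm:main}, which goes further in three ways.
\begin{enumerate}
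\item[1.] Any finite number of asymptotics may be used.
\item[2.] A repeated factor of an asymptotic is weighed against the subleading terms. It counts only once if it does not divide the first correction.
\item[3.] The coefficients may be Puiseux series in $1/\lambda$. This allows asymptotics in which the energy tends to infinity together with the multipliers, and in which the potential disappears even for many-vertex models.
\end{enumerate}
The applications hold in every dimension $d\geq 2$, for every period lattice of finite index, and for every complex periodic potential. The third point gives a bound for many-vertex models which is computed from the unperturbed operator (Theorem~\ref{thm:many}). It yields irreducibility at all but finitely many energies for the Lieb, diamond, and kagome lattices (Corollary~\ref{cor:lattices}), and leads to a bound for all connected single-vertex models with symmetric range (Theorem~\ref{thm:single}). The second point locates the exceptional energies on $\Z^d$ and its decorations (Theorem~\ref{thm:dec}). Finally, Theorem~\ref{thm:example} shows that Liu's theorem on irreducibility at all energies is false on $\Z^3$ without coprimality, so exceptional energies are unavoidable.

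Several ingredients come from earlier work. Counting factors through their asymptotics is the method of \cite{Liu22,FLM1,FLM}. Propagating homothety along chains of faces goes back to Shephard \cite{Shephard}. It was applied to dispersion polynomials in \cite{FLG}, and part (b) of Theorem~\ref{thm:main} carries that argument over to subdivisions. Regular subdivisions were used to prove irreducibility in \cite{DT}, and the second point above is of Eisenstein type. Section~\ref{sec:single} separates the unperturbed eigenvalues along a generic direction, as is done for the Bloch variety in \cite{Liu26}. The passage from a reducible Fermi variety to an embedded eigenvalue follows Shipman \cite{Shipman}. For other effects of non-coprime periods, see \cite{FK}.

Section~\ref{sec:setting} states the results, and Section~\ref{sec:proof} proves the abstract bound. Section~\ref{sec:floquet} collects what we need from Floquet theory. Sections~\ref{sec:many}, \ref{sec:single}, and \ref{sec:dec} treat many-vertex models, single-vertex models, and decorated lattices. The example is in Section~\ref{sec:example}.

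\section{Setting and Statement of Main Results}\label{sec:setting}

\subsection{The abstract bound}
Let $\K=\bigcup_N\C((t^{1/N}))$ be the algebraically closed field of Puiseux series. For $0\neq c\in\K$, let $\ord c$ be the lowest exponent of $t$ in $c$, and let $\lc(c)$ be the corresponding coefficient. We put $\ord 0=\infty$. The letter $K$ stands for either $\K$ or its subfield $\C$.

The units of $K[x_1^{\pm1},\dots,x_m^{\pm1}]$ are the monomials $cx^\alpha$ with $c\ne0$. For a nonzero $f=\sum c_\alpha x^\alpha$ in this ring, let $\Omega(f)$ be its number of irreducible factors, counted with multiplicity. Let $\cN(f)$ be its Newton polytope, the convex hull of its exponents. For a \emph{weight} $w\in\Q^m$, set
\[
\ord_wf=\min_\alpha\big(\ord c_\alpha+\langle w,\alpha\rangle\big),\qquad
\ini_wf=\sum\lc(c_\alpha)x^\alpha,\qquad C_w(f)=\cN(\ini_wf),
\]
where the sum is over those $\alpha$ that attain the minimum. We call $\ini_wf$ the \emph{asymptotic} and $C_w(f)$ the \emph{cell} of $f$ at $w$.

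We use the following standard facts \cite[Chapters 2--3]{MS}. One has $\ord_w(fg)=\ord_wf+\ord_wg$ and $\ini_w(fg)=\ini_wf\,\ini_wg$. Hence Newton polytopes and cells add under multiplication. The cells of $f$ form a polyhedral subdivision of $\cN(f)$, and for $K=\C$ they are its faces.

\begin{definition}\label{def:main}
Let $\cP$ be a nonzero Laurent polynomial over $K$, and write $C_w=C_w(\cP)$. If $K=\C$, only nonzero weights are considered.

\smallskip
(i) A factor $f$ of $\cP$ is \emph{visible} at $w$ if $\ini_wf$ is not a monomial. A finite set $\cW$ of weights is \emph{exhaustive} if $\dim C_w\geq1$ for all $w\in\cW$ and every irreducible factor of $\cP$ is visible at some $w\in\cW$.

\smallskip
(ii) If $K=\K$, put $b_w=\Omega(\ini_w\cP)$. If $K=\C$, rescale $w$ by a positive number so that it is a primitive integer vector. Write $\cP=\cP_0+\cP_1+\cdots$, where $\cP_j$ collects the terms with $\langle w,\alpha\rangle=\ord_w\cP+j$, and put
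\[
b_w=\sum_{\varphi}\ \min_{j\ge0}\big(j+\mult_\varphi\cP_j\big).
\]
Here $\varphi$ runs over the distinct irreducible factors of $\cP_0=\ini_w\cP$, and $\mult_\varphi$ is the multiplicity of $\varphi$ as a factor, with $\mult_\varphi0=\infty$.

\smallskip
(iii) Two weights $w,w'$ are \emph{linked} if one of the following holds:
\begin{enumerate}[label=$(L_{\arabic*})$]
\item\label{L1} $\dim(C_w\cap C_{w'})\ge1$;
\item\label{L2} $\cN(\cP)$ contains no translate of $C_w+C_{w'}$;
\item\label{L3} $K=\C$, $\cN(\cP)$ is a translate of $C_w+C_{w'}$, and $\cP$ is not a monomial times $\ini_w\cP\,\ini_{w'}\cP$.
\end{enumerate}
\end{definition}

Taking $j=0$ shows that $b_w\le\Omega(\ini_w\cP)$ in all cases. A \emph{pyramid} is the convex hull of a polytope and a point outside its affine hull. Segments are pyramids.

\begin{theorem}\label{thm:main}
Let $\cW$ be exhaustive for $\cP$.
\begin{enumerate}[label={\rm(\alph*)}]
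\item If the graph on $\cW$ whose edges are the linked pairs has $c$ connected components, then
\[
\Omega(\cP)\le c+\sum_{w\in\cW}(b_w-1).
\]
\item Suppose that every $C_w$, $w\in\cW$, is a pyramid, and that the links of type \ref{L1} already connect $\cW$. Then for each irreducible factor $f$ of $\cP$ there is $\theta(f)>0$ such that $C_w(f)$ is a translate of $\theta(f)C_w$ for all $w\in\cW$. The numbers $\theta(f)$, counted with multiplicity, sum to $1$, and
\[
\Omega(\cP)\le\min_{w\in\cW}b_w.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{FLM}, one has $K=\C$, and the two asymptotics $h_0,h_\infty$ correspond to a weight $l$ with positive entries and to $\hat l=(l_1,\dots,l_{m-1},-l_m)$. Suppose that $h_0$ and $h_\infty$ are nonconstant and not divisible by a variable, as in all applications there. Then assumption $(A_1)$ of \cite{FLM} makes $\{l,\hat l\}$ exhaustive. The degrees in their assumption $(A_4)$ are values of
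\[
\delta(X)=\max_{\alpha\in X}\langle l,\alpha\rangle-\sum_jl_j\min_{\alpha\in X}\alpha_j
\]
or of its reflection in the last coordinate. This function of a polytope is additive, monotone, and translation invariant, so $(A_4)$ implies \ref{L2}. Part (a) therefore improves their bound $p_1+p_2-1$ to $b_l+b_{\hat l}-1$, where $b_l\le p_1$ and $b_{\hat l}\le p_2$. Condition \ref{L3} is the counterpart of the equality case in their second theorem.
\end{remark}

\subsection{Periodic operators}
From now on $d\ge2$. A finite-range translation-invariant operator on a $\Z^d$-periodic graph with $\nu$ vertex orbits acts on functions $\psi:\Z^d\to\C^\nu$ by
\[
[A\psi](n)=\sum_\alpha a_\alpha\psi(n+\alpha),
\]
where finitely many of the $\nu\times\nu$ matrices $a_\alpha$ are nonzero. Put
\[
p(z)=\sum_\alpha a_\alpha z^\alpha,\qquad D(z,\lambda)=\det(p(z)-\lambda).
\]
Let $\Gamma\subseteq\Z^d$ be \emph{any} subgroup of finite index $Q$. Let $V(n)=\diag(V_1(n),\dots,V_\nu(n))$ be \emph{any} complex $\Gamma$-periodic potential. For $z\in(\C^\star)^d$, let $\cP(z,\lambda)$ be the determinant of $A+V-\lambda$ on the $\nu Q$-dimensional space
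\[
\mathcal H_z=\{\psi:\ \psi(n+\gamma)=z^\gamma\psi(n)\text{ for all }n\in\Z^d,\ \gamma\in\Gamma\}.
\]
For fixed $\lambda$, the function $\cP(\cdot,\lambda)$ belongs to the ring $\C[\Gamma]$ of Laurent polynomials with exponents in $\Gamma$; see Section~\ref{sec:floquet}. A basis of $\Gamma$ identifies this ring with a Laurent ring in $d$ variables. For $\Gamma=q_1\Z\oplus\dots\oplus q_d\Z$, these variables are the usual multipliers $z_j^{q_j}$. The \emph{Fermi variety} is the zero set of $\cP(\cdot,\lambda)$ in these variables.

We write $\Omega(\lambda)$ for the number of irreducible factors of $\cP(\cdot,\lambda)$ in $\C[\Gamma]$, with multiplicity. Thus $\Omega(\lambda)=1$ implies that the Fermi variety is irreducible.

Putting $\lambda=1/t$, we may also regard $D$ and $\cP$ as Laurent polynomials in $z$ over $\K$. The monomial $z^\alpha\lambda^k$ then has order $\langle w,\alpha\rangle-k$. Consider two assumptions on $A$.
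\begin{enumerate}[label=$(B_{\arabic*})$]
\item\label{B1} The leading terms in the determinant $D$ do not cancel completely: for all $w\in\Q^d$,
\[
\ord_wD=\min_{\pi}\sum_{i=1}^\nu\ord_w\,(p(z)-\lambda)_{i\pi(i)},
\]
where $\pi$ runs over the permutations of $\{1,\dots,\nu\}$.
\item\label{B2} The polytope $\cN(D)\subset\R^d$ has dimension $d$.
\end{enumerate}
For a Laurent polynomial $\varphi$, let $\Lambda_\varphi$ be the group generated by the differences of its exponents. Let $\cW_D$ be the finite set of weights at which the cell of $D$ has dimension $d$. For $w\in\cW_D$, put
\[
m_w=\sum_\varphi[\Z^d:\Gamma+\Lambda_\varphi],
\]
where $\varphi$ runs over the irreducible factors of $\ini_wD$, with multiplicity.

\begin{theorem}\label{thm:many}
Assume \ref{B1} and \ref{B2}. For all but finitely many $\lambda$,
\[
\Omega(\lambda)\le1+\sum_{w\in\cW_D}(m_w-1).
\]
If all $d$-dimensional cells of $D$ are pyramids, the right side may be replaced by $\min_{w}m_w$.
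\end{theorem}

The number $m_w$ never depends on $V$. If $\ini_wD$ is irreducible and the differences of its exponents generate $\Z^d$, then $m_w=1$ for every $\Gamma$.

\begin{coro}\label{cor:lattices}
Let $A$ be the adjacency operator of the $d$-dimensional Lieb lattice, the $d$-dimensional diamond lattice (the hexagonal lattice if $d=2$), or the kagome lattice. For every $\Gamma$ and $V$, we have $\Omega(\lambda)=1$ for all but finitely many $\lambda$.
\end{coro}

For single-vertex models, only the vertices of the Newton polytope of $p$ are needed.

\begin{theorem}\label{thm:single}
Let $\nu=1$, and suppose that $S=\{\alpha\ne0:a_\alpha\ne0\}$ generates $\Z^d$ and satisfies $S=-S$. Let $\kappa$ be the greatest common divisor of all coordinates of all vertices of $\conv S$. For every $\Gamma$ and $V$, we have $\Omega(\lambda)\le\kappa$ for all but finitely many $\lambda$.
\end{theorem}

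The bound is attained by $p=\big(1+\sum_j(z_j+z_j^{-1})\big)^\kappa$ with $V=0$ and $\Gamma=\Z^d$.

Next, attach a copy of a fixed finite rooted graph with $\nu\ge1$ vertices to each site of $\Z^d$, identifying the root with the site. The case $\nu=1$ is $\Z^d$ itself, whose adjacency operator we denote by $\Delta$. The adjacency operator of the decorated lattice has
\begin{equation}\label{eq:dec}
p(z)=\begin{bmatrix}\sum_j(z_j+z_j^{-1})&\mathbf c^\top\\ \mathbf c&M\end{bmatrix}
\end{equation}
with $\mathbf c$ and $M$ constant. Put $M_n=M+\diag(V_2(n),\dots,V_\nu(n))$. Let $\cZ$ be the finite set of all eigenvalues of the matrices $M_n$. For $\lambda\notin\cZ$, put
\[
U(n,\lambda)=V_1(n)-\lambda-\mathbf c^\top(M_n-\lambda)^{-1}\mathbf c .
\]
For $\eps\in\{\pm1\}^d$, define $g_\eps\geq1$ by $\{\langle\eps,\gamma\rangle:\gamma\in\Gamma\}=g_\eps\Z$. The \emph{$\eps$-layers} are the $g_\eps$ subsets of $\Z^d/\Gamma$ on which $\langle\eps,n\rangle \bmod g_\eps$ is constant. Let
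\[
E_\eps=\{\lambda\notin\cZ:\ U(\cdot,\lambda)\text{ has average zero over some $\eps$-layer}\},
\qquad g=\gcd\{g_\eps:\eps\in\{\pm1\}^d\}.
\]
Each layer average is a rational function of the form $-\lambda+O(1)$ at infinity, so $E_\eps$ is finite.

\begin{theorem}\label{thm:dec}
Let $A$ be given by \eqref{eq:dec}, and let $\lambda\notin\cZ$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $d\ge3$, then $\Omega(\lambda)\le g$. Moreover, $\Omega(\lambda)=1$ unless $\lambda\in\bigcap_\eps E_\eps$.
\item If $d=2$, then $\Omega(\lambda)=1$ unless $\lambda\in E_{(1,1)}\cup E_{(1,-1)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider $\Delta+V$ on $\Z^d$ with periods $q_1,\dots,q_d$. Then $\cZ$ is empty, $g_\eps=g=\gcd(q_1,\dots,q_d)$, and $E_\eps$ is the set of averages of $V$ over the $\eps$-layers. There are thus at most $g$ exceptional energies if $d\ge3$, and at most $2g$ if $d=2$. The case $g=1$ recovers the irreducibility statements of \cite{Liu22}.

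If $d\ge3$ and $g\ge3$, the layers for $(1,\dots,1)$ differ from those for $(-1,1,\dots,1)$. Hence there are no exceptional energies when $V$ avoids finitely many hyperplanes.
\end{remark}

The last theorem shows that exceptional energies exist in dimension three, and that the bound $g$ in part (a) is attained there for $g=2$.

\begin{theorem}\label{thm:example}
Let $A=\Delta$ on $\Z^3$ and $\Gamma=(2\Z)^3$. Let $V(n)$ equal $s$, $1$, $v$, or $-3$ according as $n$ has $0$, $1$, $2$, or $3$ odd coordinates.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $s\ne-3v$, the Fermi variety at $\lambda=0$ has exactly two irreducible components.
\item If $v=-1$ and $s>12$, then $0$ lies in the interior of a spectral band of $\Delta+V$. Moreover, after $V(0)$ alone is changed to a suitable real number, $0$ becomes an eigenvalue with an exponentially decaying eigenfunction.
\end{enumerate}
\end{theorem}

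We do not know whether such examples exist for $d\ge4$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $\cP=f_1\cdots f_n$ is a factorization into irreducibles.

\subsection{Technical lemmas}
We repeatedly use the following \emph{cancellation rule}, which follows by comparing support functions. If $X_i\subseteq Y_i$ are nonempty polytopes and $\sum X_i=\sum Y_i$, then $X_i=Y_i$ for all $i$.

\begin{lemma}\label{lem:faces}
Suppose that $C_w\cap C_{w'}\ne\emptyset$. Then
\[
C_w\cap C_{w'}=\sum_{i=1}^n\big(C_w(f_i)\cap C_{w'}(f_i)\big).
\]
For $f\in\{\cP,f_1,\dots,f_n\}$, the set $C_w(f)\cap C_{w'}(f)$ is the face of $C_w(f)$ on which $\langle w'-w,\cdot\rangle$ is minimal.
\end{lemma}

\begin{proof}
For $f=\sum c_\alpha x^\alpha$, let $\widehat\cN(f)$ be the convex hull of the half-lines $\{(\alpha,s):s\ge\ord c_\alpha\}$. The minimum of the functional $s+\langle w,\alpha\rangle$ on $\widehat\cN(f)$ is $\ord_wf$. Since $\ord_w$ is additive, $\widehat\cN(\cP)=\sum_i\widehat\cN(f_i)$.

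Let $F_w(f)$ be the face on which this minimum is attained. It projects onto $C_w(f)$. It lies in the lower boundary of $\widehat\cN(f)$, on which the projection is injective. Hence $F_w(f)\cap F_{w'}(f)$ projects onto $C_w(f)\cap C_{w'}(f)$.

A sum of points of the sets $\widehat\cN(f_i)$ minimizes a linear functional if and only if each summand does. Applying this to the functionals of $w$ and $w'$ gives the first claim. In particular, all the intersections are nonempty. So $F_w(f)\cap F_{w'}(f)$ is the set where the functional of $w'$ is minimal on $F_w(f)$. On $F_w(f)$, that functional equals $\ord_wf+\langle w'-w,\alpha\rangle$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:exhaust}
Suppose that $\dim\cN(\cP)=m\ge2$. Let $\cW$ consist of one weight for each $m$-dimensional cell if $K=\K$, and of one weight for each facet if $K=\C$. Then $\cW$ is exhaustive. It is connected by links of type \ref{L1} if $K=\K$ or $m\ge3$.
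\end{lemma}

\begin{proof}
Since $f_i$ is not a monomial, it has a cell $C_{w'}(f_i)$ of dimension one. As $m\ge2$, we may take $w'\ne0$ when $K=\C$. Then $C_{w'}\subseteq C_w$ for some $w\in\cW$. Lemma~\ref{lem:faces} gives
\[
\sum_kC_{w'}(f_k)=C_{w'}=\sum_k\big(C_w(f_k)\cap C_{w'}(f_k)\big).
\]
By cancellation, $C_{w'}(f_i)\subseteq C_w(f_i)$, so $f_i$ is visible at $w$.

Any two $m$-dimensional cells are joined by a chain in which consecutive cells meet in dimension $m-1$. Any two facets are joined by a chain in which consecutive facets meet in dimension $m-2$. This proves the last claim.
\end{proof}

\begin{lemma}\label{lem:local}
At most $b_w$ of the factors $f_1,\dots,f_n$ are visible at $w$.
\end{lemma}

\begin{proof}
For $K=\K$, this follows from $\ini_w\cP=\prod_i\ini_wf_i$. Let $K=\C$. Decompose any nonzero Laurent polynomial as $h=h_0+h_1+\cdots$ in the manner of Definition~\ref{def:main}, and put
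\[
n_\varphi(h)=\min_j(j+\mult_\varphi h_j).
\]
Since $(hh')_j=\sum_kh_kh'_{j-k}$, we have $n_\varphi(hh')\ge n_\varphi(h)+n_\varphi(h')$. If $f_i$ is visible at $w$, then some irreducible factor $\varphi$ of $\cP_0$ divides $\ini_wf_i$, and so $n_\varphi(f_i)\ge1$. The number of visible factors is therefore at most $\sum_\varphi\sum_in_\varphi(f_i)\le\sum_\varphi n_\varphi(\cP)=b_w$.
\end{proof}

\begin{lemma}\label{lem:link}
If $w$ and $w'$ are linked, then some $f_i$ is visible at both.
\end{lemma}

\begin{proof}
Under \ref{L1}, some summand in Lemma~\ref{lem:faces} has positive dimension, and we are done.

For the other two cases, suppose that no $f_i$ is visible at both weights. Write $\cP=fh$, where $f$ is the product of the factors visible at $w$. Then $\ini_wh$ and $\ini_{w'}f$ are monomials. Hence $C_w(f)+C_{w'}(h)$ is a translate of $C_w+C_{w'}$. It is contained in $\cN(f)+\cN(h)=\cN(\cP)$, which contradicts \ref{L2}.

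Under \ref{L3}, this inclusion is an equality, because a polytope cannot properly contain a translate of itself. By cancellation, $\cN(f)=C_w(f)$ and $\cN(h)=C_{w'}(h)$. As $K=\C$, this means that $f=\ini_wf$ and $h=\ini_{w'}h$. So $\cP$ is a monomial times $\ini_w\cP\,\ini_{w'}\cP$, contrary to \ref{L3}.
\end{proof}

The next fact is classical; see \cite{Shephard,Gao}.

\begin{lemma}\label{lem:pyr}
If a pyramid $\Pi$ is the sum of polytopes $X$ and $Y$, then $X$ is a translate of $\theta\Pi$ for some $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
After translations, the apex of $\Pi$ is $0$ and $0\in X\cap Y$, so $X,Y\subseteq\Pi$. Let $\ell$ be a linear functional equal to $1$ on the base, and let $\theta=\max_X\ell$. Then $\max_Y\ell=1-\theta$. Hence $X\subseteq\theta\Pi$ and $Y\subseteq(1-\theta)\Pi$, and cancellation gives equality.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
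(a) Form a bipartite graph on $\{1,\dots,n\}\sqcup\cW$ by joining $i$ to $w$ when $f_i$ is visible at $w$. By Lemma~\ref{lem:local}, it has at most $\sum_wb_w$ edges. Every $i$ is joined to some weight, and by Lemma~\ref{lem:link} linked weights lie in the same component. So the graph has at most $c$ components, and therefore at least $n+\#\cW-c$ edges. Comparing the two counts proves (a).

(b) By Lemma~\ref{lem:pyr}, $C_w(f_i)$ is a translate of $\theta_{i,w}C_w$, and $\sum_i\theta_{i,w}=1$. Suppose that $w,w'\in\cW$ satisfy \ref{L1}. By the second claim of Lemma~\ref{lem:faces}, the set $C_w(f_i)\cap C_{w'}(f_i)$ is a translate of $\theta_{i,w}(C_w\cap C_{w'})$. By symmetry, it is also a translate of $\theta_{i,w'}(C_w\cap C_{w'})$. Since $C_w\cap C_{w'}$ is not a point, $\theta_{i,w}=\theta_{i,w'}$.

Thus $\theta_{i,w}$ does not depend on $w$, and it is positive because $\cW$ is exhaustive. Every $f_i$ is then visible at every $w\in\cW$, and Lemma~\ref{lem:local} gives $n\le b_w$.
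\end{proof}

\section{Floquet Theory for an Arbitrary Period Lattice}\label{sec:floquet}

Let $G=\{\mu\in(\C^\star)^d:\mu^\gamma=1\text{ for all }\gamma\in\Gamma\}$. This is the character group of $\Z^d/\Gamma$, and it has order $Q$. We write $\mu z$ for the coordinatewise product. A Laurent polynomial has its exponents in $\Gamma$ if and only if it is invariant under $z\mapsto\mu z$ for all $\mu\in G$.

The functions $n\mapsto(\mu z)^n$, $\mu\in G$, times the standard basis vectors of $\C^\nu$, form a basis of $\mathcal H_z$. In this basis, $A+V-\lambda$ is the block matrix
\begin{equation}\label{eq:floquet}
\Big[\delta_{\mu\mu'}\big(p(\mu z)-\lambda\big)+\widehat V(\mu/\mu')\Big]_{\mu,\mu'\in G},
\qquad
\widehat V(\mu)=\frac1Q\sum_{n\in\Z^d/\Gamma}V(n)\mu^{-n}.
\end{equation}
Each $\widehat V(\mu)$ is a constant diagonal matrix. So $\cP$ is a Laurent polynomial in $z$ and a polynomial in $\lambda$. Since $\mathcal H_{\mu z}=\mathcal H_z$, its exponents lie in $\Gamma$.

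Versions of the following lemma appear in \cite{Liu22,FLM1,FLG}.

\begin{lemma}\label{lem:norm}
Let $\varphi\in\C[\Z^d]$ be irreducible, and let $k=[\Z^d:\Gamma+\Lambda_\varphi]$. Then $\prod_{\mu\in G}\varphi(\mu z)$ is a monomial times the $k$th power of an irreducible element of $\C[\Gamma]$.
\end{lemma}

\begin{proof}
The polynomials $\varphi(\mu z)$ and $\varphi(z)$ have the same exponents. So they differ by a unit if and only if they differ by a constant factor, that is, if and only if $\mu$ is trivial on $\Lambda_\varphi$. Such $\mu$ form a subgroup $G_0\subseteq G$ of order $k$.

Let $\Phi$ be the product of the $\varphi(\mu z)$ over a set of representatives of $G/G_0$. The full product is a constant times $\Phi^k$. Each element of $G$ multiplies $\Phi$ by a constant, so the exponents of $\Phi$ lie in one coset of $\Gamma$. After multiplication by a monomial, $\Phi\in\C[\Gamma]$.

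A nonmonomial divisor of $\Phi$ in $\C[\Gamma]$ is divisible in $\C[\Z^d]$ by some $\varphi(\mu z)$. Being $G$-invariant, it is divisible by all of them, and hence by $\Phi$. So $\Phi$ is irreducible in $\C[\Gamma]$.
\end{proof}

\begin{lemma}\label{lem:initial}
Assume \ref{B1}. For every $w\in\Q^d$,
\[
(\ini_w\cP)(z)=\prod_{\mu\in G}(\ini_wD)(\mu z),\qquad C_w(\cP)=Q\,C_w(D).
\]
\end{lemma}

\begin{proof}
Let $c_{ij}=\ord_w(p(z)-\lambda)_{ij}$. Because of the term $-\lambda$, we have $c_{ii}\le-1$. By Egerv\'ary's duality theorem for the assignment problem \cite[Chapter 17]{Schrijver}, there are rational numbers $u_i,v_j$ such that
\[
u_i+v_j\le c_{ij}\quad\text{for all }i,j,\qquad\sum_i(u_i+v_i)=\min_\pi\sum_ic_{i\pi(i)}.
\]
By \ref{B1}, this minimum is $\ord_wD$. Let $L_{ij}(z)$ be the sum of the terms of $(p(z)-\lambda)_{ij}$ of order exactly $u_i+v_j$, evaluated at $\lambda=1$. Then $\ini_wD=\det L$.

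In \eqref{eq:floquet}, the entry in row $(\mu,i)$ and column $(\mu',j)$ has order at least $u_i+v_j$. The potential contributes only when $i=j$, and its contribution has order at least $0>c_{ii}\geq u_i+v_i$. So $\ord_w\cP\ge Q\ord_wD$, and the terms of $\cP$ of order $Q\ord_wD$, evaluated at $\lambda=1$, sum to $\prod_\mu\det L(\mu z)$. This product is nonzero, so it equals $\ini_w\cP$.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $\Omega_\K(\cP)$ be the number of irreducible factors of $\cP$ in $\K[\Gamma]$. Then $\Omega(\lambda)\le\Omega_\K(\cP)$ for all but finitely many $\lambda\in\C$.
\end{lemma}

\begin{proof}
Choose a basis of $\Gamma$. Over the algebraic closure of $\C(\lambda)$ in $\K$, write $\cP$ as a monomial times $f_1\cdots f_n$, where the $f_i$ are irreducible nonmonomial polynomials. Then $n\le\Omega_\K(\cP)$. All coefficients involved are regular functions on an irreducible affine curve $Y$, and $\lambda$ maps $Y$ onto the complement of a finite subset of $\C$.

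The Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ} states that an absolutely irreducible polynomial with coefficients in an integral domain stays absolutely irreducible modulo every prime ideal that avoids a certain nonzero element. Hence, at all but finitely many points of $Y$, the monomial does not vanish and each $f_i$ specializes to an irreducible polynomial. The claim follows.
\end{proof}

\section{Applications to Many-Vertex Models}\label{sec:many}

\begin{proof}[Proof of Theorem \ref{thm:many}]
By Lemma~\ref{lem:initial}, the cells of $\cP$ over $\K$ are those of $D$ dilated by $Q$. By \ref{B2} and Lemma~\ref{lem:exhaust}, the set $\cW_D$ is exhaustive for $\cP$ and is connected by links of type \ref{L1}. Lemmas~\ref{lem:initial} and \ref{lem:norm} give $b_w=m_w$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:bertini}.
\end{proof}

The following lemma makes the hypotheses easy to check.

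\begin{lemma}\label{lem:star}
Let $1\le r\le\nu$, and let $\Pi\subset\R^d$ be a polytope with $0$ in its interior. Let $\beta_\alpha$ be the coefficient of $z^\alpha\lambda^{\nu-r}$ in $D$. Assume that
\begin{enumerate}[label={\rm(\roman*)}]
\item every monomial $z^\alpha\lambda^k$ with $\alpha\ne0$ that occurs in one of the products $\prod_i(p(z)-\lambda)_{i\pi(i)}$ satisfies $\alpha\in\Pi$ and $k\le\nu-r$;
\item $\beta_\alpha\ne0$ for every vertex $\alpha$ of $\Pi$.
\end{enumerate}
Then \ref{B1} and \ref{B2} hold. The cells of $D$ are $\{0\}$, the proper faces $F$ of $\Pi$, and the pyramids $\conv(\{0\}\cup F)$. If, in addition,
\begin{enumerate}[label={\rm(\roman*)},resume]
\item for some facet $F$, the points $\alpha\in F$ with $\beta_\alpha\ne0$ generate $\Z^d$,
\end{enumerate}
then for every $\Gamma$ and $V$ we have $\Omega(\lambda)=1$ for all but finitely many $\lambda$.
\end{lemma}

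\begin{proof}
Let $h(w)=\min_{\alpha\in\Pi}\langle w,\alpha\rangle$, and let $F$ be the face where this minimum is attained. By (i), each of the products has order at least $\min\{-\nu,\ h(w)+r-\nu\}$. By (ii) and the presence of the term $(-\lambda)^\nu$, the polynomial $D$ attains this order. This proves \ref{B1}, and \ref{B2} follows from (ii).

The cell at $w$ is $\{0\}$ if $h(w)>-r$, and it is $F$ if $h(w)<-r$. If $h(w)=-r$, it is $\conv(\{0\}\cup F)$, and
\[
\ini_wD=(-1)^\nu+\sum_{\alpha\in F}\beta_\alpha z^\alpha .
\]

Take such a $w$ for the facet in (iii). The functional $-w/r$ equals $1$ on a generating set of $\Z^d$, so it is a primitive integer vector. After a change of basis of $\Z^d$, we thus have $\ini_wD=(-1)^\nu+z_1\phi(z_2,\dots,z_d)$ with $\phi\ne0$. This polynomial has degree one in $z_1$ and a unit as constant term, so it is irreducible. The differences of its exponents generate $\Z^d$, so $m_w=1$. The second bound of Theorem~\ref{thm:many} gives $\Omega(\lambda)\le1$ for all but finitely many $\lambda$. Equality holds outside a finite set, because $\cN(\cP)$ is not a point.
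\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattices}]
Let $e_1,\dots,e_d$ be the standard basis, and put $e_0=0$ and $z_0=1$. In each case we apply Lemma~\ref{lem:star} with $r=2$ and the facet $F=\conv\{e_1,\dots,e_d\}$.

\emph{Lieb lattice.} This is $\Z^d$ with an extra vertex on each edge. Here $\nu=d+1$, and the nonzero entries of $p$ are $p_{0j}=1+z_j^{-1}$ and $p_{j0}=1+z_j$ for $1\le j\le d$. The nonzero products in the determinant are $(-\lambda)^{d+1}$ and $(-\lambda)^{d-1}(2+z_j+z_j^{-1})$. So (i)--(iii) hold with $\Pi=\conv\{\pm e_1,\dots,\pm e_d\}$.

\emph{Diamond lattice.} Here $\nu=2$, the diagonal of $p$ vanishes, and the other two entries are $\sum_{j=0}^dz_j$ and $\sum_{j=0}^dz_j^{-1}$. The products are $\lambda^2$ and $\sum_{i,j=0}^dz_i/z_j$. So (i)--(iii) hold with $\Pi=\conv\{e_i-e_j:0\le i,j\le d\}$. Note that $F$ is the face of $\Pi$ on which $\alpha_1+\dots+\alpha_d$ is maximal.

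\emph{Kagome lattice.} Here $d=2$ and $\nu=3$. We have $p_{ii}=0$ and $p_{ij}=1+z_i/z_j$ for distinct $i,j\in\{0,1,2\}$. The identity contributes $-\lambda^3$. The transposition $(i\,j)$ contributes $-\lambda(2+z_i/z_j+z_j/z_i)$, and each $3$-cycle contributes $2+\sum_{i\ne j}z_i/z_j$. So (i)--(iii) hold with the same $\Pi$ as for the diamond lattice with $d=2$.
\end{proof}

\section{Applications to Single-Vertex Models}\label{sec:single}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Conditions (i) and (ii) of Lemma~\ref{lem:star} hold with $\nu=r=1$ and $\Pi=\conv S$. For each vertex $a$ of $\Pi$, choose $w\in\Q^d$ such that the numbers $\langle w,\alpha\rangle$, $\alpha\in S\cup\{0\}$, are distinct, and the smallest is $\langle w,a\rangle=-1$. By Lemmas~\ref{lem:star} and \ref{lem:initial}, $C_w(\cP)$ is the segment $[0,Qa]$, which is an edge of a $d$-dimensional cell.

Add these weights to $\cW_D$. Theorem~\ref{thm:main}(b) applies to the resulting set, and assigns a number $\theta(f)>0$ to each irreducible factor $f\in\K[\Gamma]$ of $\cP$. Let $k$ be the greatest common divisor of the coordinates of a vertex $a$. We claim that
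\begin{equation}\label{eq:claim}
k\,\theta(f)\in\Z.
\end{equation}
Applied to all vertices, this gives $\kappa\,\theta(f)\in\Z$. Since the $\theta(f)$ sum to $1$, there are at most $\kappa$ factors, and Lemma~\ref{lem:bertini} finishes the proof.

To prove \eqref{eq:claim}, change the basis of $\Z^d$ so that $a=(k,0,\dots,0)$. Let $w$ be the weight chosen for $a$. Let $y_2,\dots,y_d$ be indeterminates, and let $\LL\supset\K$ be the field of Puiseux series in $t$ over an algebraic closure of $\C(y_2,\dots,y_d)$. Put $\xi'=(t^{w_2}y_2,\dots,t^{w_d}y_d)$.

As the $y_j$ are algebraically independent, the asymptotic of $f(z_1,\xi')$ at the weight $w_1$ is $(\ini_wf)(z_1,y_2,\dots,y_d)$. Its extreme exponents differ by $Qk\theta(f)$. By the theory of the Newton polygon, $f(\cdot,\xi')$ has exactly $Qk\theta(f)$ roots $\xi_1\in\LL$ of order $w_1$, counted with multiplicity. We show that this number is divisible by $Q$.

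Let $\xi_1$ be such a root, and let $\xi=(\xi_1,\xi')$. Then there is exactly one $\mu\in G$ such that
\begin{equation}\label{eq:label}
\ord\big(p(\mu\xi)-\lambda\big)\ge0 .
\end{equation}
Indeed, if there were none, the product of the diagonal entries of \eqref{eq:floquet} would have strictly lower order than every other term of the determinant. This is impossible since $\cP(\xi,\lambda)=0$. For uniqueness, let $\mu\ne\mu'$, and consider
\[
p(\mu\xi)-p(\mu'\xi)=\sum_{\alpha\in S}a_\alpha(\mu^\alpha-\mu'^\alpha)\xi^\alpha .
\]
The set of $\alpha\in S$ with $\mu^\alpha\ne\mu'^\alpha$ is symmetric, and it is nonempty because $S$ generates $\Z^d$. The orders $\ord\xi^\alpha=\langle w,\alpha\rangle$ are distinct and nonzero. So the sum has negative order, and $\mu$ and $\mu'$ cannot both satisfy \eqref{eq:label}. We call $\mu$ the \emph{label} of $\xi_1$.

Let $\rho\in G$. Extend the substitution $y_j\mapsto\rho_jy_j$ to an automorphism $\iota$ of the algebraic closure of $\C(y_2,\dots,y_d)$, and let $\iota$ act on $\LL$ coefficientwise. It fixes $\K$ and preserves orders, and
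\[
\rho^{-1}\iota(\xi)=(\rho_1^{-1}\iota(\xi_1),\xi').
\]
Since $f$ is $G$-invariant, $\rho_1^{-1}\iota(\xi_1)$ is a root of $f(\cdot,\xi')$ with the same order and multiplicity as $\xi_1$. Applying $\iota$ to \eqref{eq:label} shows that its label is $\mu\rho$. The map $\xi_1\mapsto\rho_1^{-1}\iota(\xi_1)$ is injective and $\rho$ is arbitrary, so all $Q$ labels occur equally often. This proves \eqref{eq:claim}.
\end{proof}

\section{Applications to Decorated Lattices}\label{sec:dec}

In this section $K=\C$, and $\lambda\notin\cZ$ is fixed. Write $U(n)=U(n,\lambda)$. Taking the Schur complement with respect to the non-root vertices gives
\[
\cP(z,\lambda)=R(z)\prod_{n\in\Z^d/\Gamma}\det(M_n-\lambda),
\]
where $R(z)$ is the determinant of $\Delta+U$ on the scalar version of $\mathcal H_z$. The product is a nonzero constant, so $\Omega(\lambda)=\Omega(R)$. The weight $w_\eps=-\eps/g_\eps$ is primitive as a functional on $\Gamma$.

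\begin{lemma}\label{lem:layers}
We have $\cN(R)=\conv\{\pm Qe_1,\dots,\pm Qe_d\}$. For each $\eps$, decompose $R=R_0+R_1+\cdots$ with respect to $w_\eps$. Then $R_0$ is a monomial times $\Phi^{g_\eps}$, where $\Phi$ is irreducible in $\C[\Gamma]$. If $\lambda\notin E_\eps$, then $\Phi$ does not divide $R_1$, and so $b_{w_\eps}=1$.
\end{lemma}

\begin{proof}
Reflecting coordinates, we may assume that $\eps=(1,\dots,1)$. Put $\ell(z)=z_1+\dots+z_d$ and $\ell^*(z)=z_1^{-1}+\dots+z_d^{-1}$. By \eqref{eq:floquet},
\begin{equation}\label{eq:R}
R(z)=\det\Big[\delta_{\mu\mu'}\big(\ell(\mu z)+\ell^*(\mu z)\big)+\widehat U(\mu/\mu')\Big]_{\mu,\mu'\in G}.
\end{equation}
Every exponent of $R$ satisfies $\|\alpha\|_1\le Q$, and the monomials $z_j^{\pm Q}$ occur. This gives $\cN(R)$.

The polynomial $R_j$ is the homogeneous part of $R$ of degree $Q-jg_\eps$. In particular, $R_0=\prod_\mu\ell(\mu z)$. The linear form $\ell$ is irreducible, and $[\Z^d:\Gamma+\Lambda_\ell]=g_\eps$. So the claim about $R_0$ follows from Lemma~\ref{lem:norm}.

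Let $G_0=\{(\zeta,\dots,\zeta):\zeta^{g_\eps}=1\}$. This is the set of $\mu\in G$ for which $\ell(\mu z)$ is proportional to $\ell(z)$. Choose $y\in(\C^\star)^d$ with $\ell(y)=0$ and $\ell(\mu y)\ne0$ for all $\mu\in G\setminus G_0$. Put $z=\tau y$ in \eqref{eq:R}, divide the rows indexed by $G\setminus G_0$ by $\tau$, and let $\tau\to\infty$. The limiting matrix is block triangular, and we obtain
\[
R_1(y)=\lim_{\tau\to\infty}\frac{R(\tau y)}{\tau^{Q-g_\eps}}
=\det\big[\widehat U(\mu/\mu')\big]_{\mu,\mu'\in G_0}\prod_{\mu\in G\setminus G_0}\ell(\mu y).
\]
The characters $n\mapsto\mu^n$, $\mu\in G_0$, span the space of functions on $\Z^d/\Gamma$ that are constant on each $\eps$-layer. The matrix on the right represents the orthogonal compression of multiplication by $U$ to this space. In the basis of indicator functions of the layers, the compression is diagonal, and its entries are the layer averages of $U$.

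Hence $R_1(y)\ne0$ if $\lambda\notin E_\eps$. On the other hand, $R_0(y)=0$, so $\Phi(y)=0$. Thus $\Phi$ does not divide $R_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The weights $w_\eps$ correspond to the facets of $\cN(R)$, which are simplices. By Lemma~\ref{lem:exhaust}, they form an exhaustive set.

(a) For $d\ge3$, this set is connected by links of type \ref{L1}, so Theorem~\ref{thm:main}(b) applies. If $\lambda\notin E_\eps$ for some $\eps$, then $\Omega(R)\le b_{w_\eps}=1$.

For arbitrary $\lambda\notin\cZ$, let $f$ be an irreducible factor of $R$. By Lemma~\ref{lem:layers}, $\ini_{w_\eps}f$ is a monomial times a power of $\Phi$, so $g_\eps\theta(f)\in\Z$. This holds for all $\eps$, so $g\,\theta(f)\in\Z$. Since the $\theta(f)$ sum to $1$, we get $\Omega(R)\le g$.

(b) Let $w=w_{(1,1)}$ and $w'=w_{(1,-1)}$. The square $\cN(R)$ is a translate of $C_w+C_{w'}$. The Newton polygon of an irreducible factor is a summand of this square. It is therefore a segment or a rectangle, with sides parallel to $C_w$ or $C_{w'}$. So $\{w,w'\}$ is exhaustive.

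Suppose that $\lambda\notin E_{(1,1)}\cup E_{(1,-1)}$, so that $b_w=b_{w'}=1$. If $\ini_wR$ divided $R$, then the homogeneous polynomial $\Phi$ would divide every homogeneous part of $R$, including $R_1$. This contradicts Lemma~\ref{lem:layers}. Hence \ref{L3} holds, and Theorem~\ref{thm:main}(a) gives $\Omega(R)=1$.
\end{proof}

\section{A Reducible Fermi Variety in Dimension Three}\label{sec:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $x_j=z_j+z_j^{-1}$ and $y_j=x_j^2\in\C[\Gamma]$, and let
\[
\sigma_1=y_1+y_2+y_3,\qquad\sigma_2=y_1y_2+y_1y_3+y_2y_3,\qquad c=v-\sigma_1 .
\]
We first prove that
\begin{equation}\label{eq:factor}
\cP(z,0)=f_1f_2,\qquad f_1=\sigma_1^2-4\sigma_2+2v\sigma_1-3v^2,\qquad f_2=(s-\sigma_1)c-4\sigma_2 .
\end{equation}

The elements of $\mathcal H_z$ are the functions $z^n\chi(n\bmod2)$ with $\chi:(\Z/2\Z)^3\to\C$. The operator $\Delta+V$ acts on $\chi$ by
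\[
[H(z)\chi](\eta)=V(\eta)\chi(\eta)+\sum_{j=1}^3x_j\chi(\eta+e_j).
\]
List the vertices of the cube as $000,011,101,110$, followed by $100,010,001,111$. Then
\[
H(z)=\begin{bmatrix}\diag(s,v,v,v)&B^\top\\B&J\end{bmatrix},\qquad
B=\begin{bmatrix}x_1&0&x_3&x_2\\x_2&x_3&0&x_1\\x_3&x_2&x_1&0\\0&x_1&x_2&x_3\end{bmatrix},\qquad
J=\diag(1,1,1,-3).
\]
Let $x=(x_1,x_2,x_3)^\top$ and $u=2(x_2x_3,x_1x_3,x_1x_2)^\top$. The Schur complement of $J$ is
\[
\mathcal S=\diag(s,v,v,v)-B^\top J^{-1}B=\begin{bmatrix}s-\sigma_1&-u^\top\\-u&cI+T\end{bmatrix},
\qquad T=2\diag(y_1,y_2,y_3)-\tfrac23xx^\top .
\]
Since $y_ju_j=2x_jx_1x_2x_3$ and $x^\top u=6x_1x_2x_3$, we have $Tu=0$. In particular, $\det T=0$. The trace of $T$ is $\frac43\sigma_1$, and its principal $2\times2$ minors sum to $\frac43\sigma_2$. Hence
\[
\det(cI+T)=c\big(c^2+\tfrac43\sigma_1c+\tfrac43\sigma_2\big)=-\tfrac13cf_1 .
\]
Moreover, $u^\top u=4\sigma_2$. For generic $z$ we have $(cI+T)^{-1}u=u/c$, and so
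\[
\cP(z,0)=-3\det\mathcal S=cf_1\Big(s-\sigma_1-\frac{4\sigma_2}{c}\Big)=f_1f_2 .
\]
This proves \eqref{eq:factor}.

(a) Here $g=2$, so Theorem~\ref{thm:dec} shows that $f_1$ and $f_2$ are irreducible. Both have Newton polytope $\conv\{\pm4e_j\}$, with coefficient $1$ at the vertices. So they can differ by a unit only if they are equal. But $f_1-f_2=(s+3v)(\sigma_1-v)\ne0$.

(b) Let $v=-1$ and $s>12$. On the unit torus $\T^3$, each $y_j$ ranges over $[0,4]$. So $c<0$ and $f_2<0$ everywhere on $\T^3$. On the other hand, $f_1=-3$ at $y=(0,0,0)$ and $f_1=5$ at $y=(4,0,0)$. Thus the determinant of the real symmetric matrix $H(z)$ takes both signs on $\T^3$. One of its ordered eigenvalues therefore takes both signs, and $0$ is interior to the corresponding band.

Since $Tu=0$, we have
\[
\mathcal S\begin{bmatrix}c\\u\end{bmatrix}=\begin{bmatrix}f_2\\0\end{bmatrix}.
\]
Define $\chi_z$ to be $\phi=f_2^{-1}(c,u^\top)^\top$ on the first four vertices of the cube, and $-J^{-1}B\phi$ on the last four. Then $H(z)\chi_z=\delta_{000}$. Because $f_2$ has no zeros on $\T^3$, the vector $\chi_z$ is real analytic in $z\in\T^3$. With $dz$ denoting normalized Haar measure, the function
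\[
\psi(n)=\int_{\T^3}z^n\chi_z(n\bmod2)\,dz
\]
therefore decays exponentially. It satisfies
\[
[(\Delta+V)\psi](n)=\int_{\T^3}z^n\,\delta_{000}(n\bmod2)\,dz=\delta_0(n),
\qquad
\psi(0)=\int_{\T^3}\frac{c}{f_2}\,dz>0 .
\]
Replacing $V(0)$ by $s-1/\psi(0)$ thus makes $\psi$ an eigenfunction with eigenvalue $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Battig} D.~B\"attig, \emph{A toroidal compactification of the Fermi surface for the discrete Schr\"odinger operator}, Comment. Math. Helv. \textbf{67} (1992), 1--16.

\bibitem{BFL} T.~Brysiewicz, M.~Faust, and W.~Liu, \emph{A counterexample to Fermi isospectral rigidity for two dimensional discrete periodic Schr\"odinger operators}, arXiv:2603.11183.

\bibitem{DT} C.~D'Andrea and L.~F.~Tabera, \emph{Tropicalization and irreducibility of generalized Vandermonde determinants}, arXiv:0803.2166.

\bibitem{FL} M.~Faust and W.~Liu, \emph{Generic irreducibility of Bloch varieties for periodic graph operators}, arXiv:2605.01212.

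\bibitem{FLG} M.~Faust and J.~Lopez Garcia, \emph{Irreducibility of the dispersion polynomial for periodic graphs}, SIAM J. Appl. Algebra Geom. \textbf{9} (2025), 83--107.

\bibitem{FLM1} J.~Fillman, W.~Liu, and R.~Matos, \emph{Irreducibility of the Bloch variety for finite-range Schr\"odinger operators}, J. Funct. Anal. \textbf{283} (2022), 109670.

\bibitem{FLM} J.~Fillman, W.~Liu, and R.~Matos, \emph{Algebraic properties of the Fermi variety for periodic graph operators}, J. Funct. Anal. \textbf{286} (2024); arXiv:2305.06471.

\bibitem{FK} N.~Filonov and I.~Kachkovskiy, \emph{On spectral bands of discrete periodic operators}, arXiv:2205.10496.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem{Gao} S.~Gao, \emph{Absolute irreducibility of polynomials via Newton polytopes}, J. Algebra \textbf{237} (2001), 501--520.

\bibitem{GKT} D.~Gieseker, H.~Kn\"orrer, and E.~Trubowitz, \emph{The Geometry of Algebraic Fermi Curves}, Academic Press, 1993.

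\bibitem{Kuchment} P.~Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{KV} P.~Kuchment and B.~Vainberg, \emph{On the structure of eigenfunctions corresponding to embedded eigenvalues of locally perturbed periodic graph operators}, Comm. Math. Phys. \textbf{268} (2006), 673--686.

\bibitem{Li} D.~Li, \emph{Periodic graph operators with reducible dispersion polynomials for all potentials}, arXiv:2609.37364.

\bibitem{LS} W.~Li and S.~P.~Shipman, \emph{Irreducibility of the Fermi surface for planar periodic graph operators}, arXiv:1909.04197.

\bibitem{Liu22} W.~Liu, \emph{Irreducibility of the Fermi variety for discrete periodic Schr\"odinger operators and embedded eigenvalues}, Geom. Funct. Anal. \textbf{32} (2022), 1--30.

\bibitem{Liu26} W.~Liu, \emph{Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension}, arXiv:2609.16763.

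\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Shephard} G.~C.~Shephard, \emph{Decomposable convex polyhedra}, Mathematika \textbf{10} (1963), 89--95.

\bibitem{Shipman} S.~P.~Shipman, \emph{Eigenfunctions of unbounded support for embedded eigenvalues of locally perturbed periodic graph operators}, Comm. Math. Phys. \textbf{332} (2014), 605--626.

\end{thebibliography}
\end{document}
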